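# A short proof of the Na–Kolar rates for index volatility models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Na and Kolar showed that truncated Stein estimators recover the variance index of a heteroscedastic index model, with error equal to a parametric term plus a term due to estimating the mean. We derive this theorem, for the same estimators, from one pointwise inequality and the Chernoff bound. The proof holds for every sample size and needs no moment bound on the estimated mean. That estimate enters only through a capped squared error, so the fourth-moment analysis of local linear regression in the original proof is also unnecessary.

## 1. The theorem and what is new

### Setting

We observe $n$ independent copies of $(x,y)\in\mathbb R^d\times\mathbb R$, $d\ge2$, where
$$y=m(x)+\xi,\qquad m(x)=f(\beta^\top x),\qquad \xi=g(G^\top x)\,\varepsilon .$$
Here $\|\beta\|_2=1$ and $G^\top G=I_v$. When $v=1$ we write $\gamma=G$. The noise $\varepsilon$ is independent of $x$, with $E\varepsilon=0$, $E\varepsilon^2=1$ and $E\varepsilon^6<\infty$. We abbreviate $g(G^\top x)$ to $g$.

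The density $p$ of $x$ has scores $S=-\nabla p/p$ and $H=\nabla^2p/p$. The variables $m$ and $g$, all unit projections of $x$, and all entries of $S$ and $H$ have sixth moments at most $M$, where $M\ge1$.

We keep the regularity conditions of Na and Kolar [NK]. The density is positive inside its support and vanishes at the boundary, and the derivatives and expectations below exist. Stein's identities $E[FS]=E\nabla F$ and $E[FH]=E\nabla^2F$ [SDHR, JSA], applied to $F=g^2$, give
$$E[\xi^2S]=2\mu_1\gamma\quad(v=1),\qquad U:=E[\xi^2H]=2G\Lambda G^\top, \tag{1}$$
where $\mu_1=E[gg']$ and $\Lambda=E[\nabla g\nabla g^\top+g\nabla^2g]$. For $v=1$ write $\mu_2=\Lambda$. Statements about the first-order estimators use only the first identity.

### Estimators

Let $\hat m$ be a *pilot* estimate of $m$, computed from independent data. For $0<\delta<1$ and any constant $\kappa>0$, put
$$L=\log(d/\delta),\qquad \tau=\kappa(nM/L)^{1/6},\qquad \Psi(z)=z\mathbf 1\{|z|\le\tau\}.$$
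The map $\Psi$ and the norms $\|\cdot\|_1,\|\cdot\|_\infty$ act entrywise. Define
$$\hat\gamma_1=\frac1n\sum_i\big(\Psi(y_i)-\Psi(\hat m(x_i))\big)^2\,\Psi(S(x_i)),$$
and define $\hat U$ by the same formula with $H$ in place of $S$. The remaining estimators are as follows.

- $\hat\gamma_2$ is $\hat\gamma_1$ soft-thresholded at level $\lambda$.
- $\hat\gamma_3$ is a unit vector $z$ maximizing $|z^\top\hat Uz|$.
- $\hat G_1$ consists of the top $v$ eigenvectors of $\hat U$.
- $\hat G_2$ consists of the top $v$ eigenvectors of a maximizer $\hat X$ of $\langle\hat U,X\rangle-\lambda\|X\|_1$ over $\mathcal F=\{0\preceq X\preceq I,\ \operatorname{tr}X=v\}$. For $v=1$ it is called $\hat\gamma_4$.

The losses are $\operatorname{dist}(z,\gamma)=1-|z^\top\gamma|/\|z\|_2$, set to $1$ at $z=0$, and $\operatorname{err}(\hat G)=\min_Q\|\hat G-GQ\|_F$, where $Q$ ranges over orthogonal matrices.

### The known result

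Na and Kolar take $f$ Lipschitz and $\hat m(x)=\hat f(\hat\beta^\top x)$, with $\hat\beta$ computed from a sample $\mathcal D_1$. Their pilot rate $e_\delta$ is defined by
$$P\Big(E[(\hat m-m)^4\mid\mathcal D_1]^{1/2}\ge e_\delta\Big)\le\delta. \tag{2}$$
Put
$$\eta_0=C\big(\sqrt{ML/n}+\sqrt M\,e_\delta/\delta\big),\qquad \mu=\lambda_{\min}(\Lambda).$$
Their main result is stated as six theorems in Sections 3.1, 3.2 and 4 of [NK]. For $n\ge N_\delta$, it gives the following bounds outside an event of probability a constant multiple of $\delta$, after which $\delta$ is rescaled.

| Quantity | Bound in [NK] | Conditions |
|---|---|---|
| $\Vert\hat\gamma_1-2\mu_1\gamma\Vert_\infty$ | $\eta_0$ | |
| $\ell_2$ and $\ell_1$ norms of $\hat\gamma_2-2\mu_1\gamma$ | $3\sqrt s\lambda$ and $12s\lambda$ | $\gamma$ is $s$-sparse, $\lambda\ge2\eta_0$ |
| $\operatorname{err}(\hat\gamma_3)$ | $d\eta_0/\lvert\mu_2\rvert$ | $\mu_2\ne0$ |
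| $\operatorname{err}(\hat\gamma_4)$ | $4\sqrt2\,s\lambda/\mu_2$ | $\gamma$ is $s$-sparse, $\mu_2>0$, $\lambda\ge\eta_0$ |
| $\operatorname{err}(\hat G_1)$ | $d\eta_0/\mu$ | $\mu>0$ |
| $\operatorname{err}(\hat G_2)$ | $4s\sqrt v\,\lambda/\mu$ | $s$-sparse columns, $\mu>0$, $\lambda\ge\eta_0$ |

If $\mu_2<0$, the estimator $\hat\gamma_4$ must be computed from $-\hat U$, both there and here. When $e_\delta\asymp n^{-4/5}$, the rate their appendix states for local linear regression, the parametric term dominates.

I know of no proof other than theirs, which builds on [YBL, VCLR]. It has four parts.

1. The squared residual is expanded into three products. Each is handled by a truncation-bias estimate and Bernstein's inequality.
2. This requires a sixth moment of $\hat m$. It is obtained from a further lemma and the assertion that the sixth-moment risk of $\hat f$ tends to zero, which (2) does not provide.
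3. The estimators are analysed using a Lasso cone argument, Weyl's inequality, two $\sin\Theta$ theorems and a curvature lemma.
4. Condition (2) is addressed by a fourth-moment expansion of the local linear estimator. This uses moments of all orders for kernel sums and an inverse-moment estimate from [F].

### The new statement

Let $W$ range over the entries of the scores used. Define the capped pilot error
$$\Delta=\min(|\hat m-m|,2\tau),\qquad \mathcal E=\max_W E\big[\Delta^2\min(|W|,\tau)\,\big|\,\hat m\big].$$

**Theorem 1.** *For every $n$ and every pilot, with conditional probability at least $1-\delta$,*
$$\|\hat\gamma_1-E\xi^2S\|_\infty\le\eta,\qquad\|\hat U-U\|_\infty\le\eta,\qquad \eta:=C\sqrt{ML/n}+9\mathcal E. \tag{3}$$
*The constant $C$ depends only on $\kappa$ and $E\varepsilon^6$. On this event the following hold for every $\lambda\ge\eta$.*

*(a) Let $v=1$ and $\mu_1\neq0$. Then $\operatorname{dist}(\hat\gamma_1,\gamma)\le d\eta^2/(4\mu_1^2)$. If $\gamma$ is $s$-sparse, then*
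$$\|\hat\gamma_2-2\mu_1\gamma\|_2\le2\sqrt s\lambda,\qquad\|\hat\gamma_2-2\mu_1\gamma\|_1\le2s\lambda,\qquad \operatorname{dist}(\hat\gamma_2,\gamma)\le s\lambda^2/\mu_1^2 .$$

*(b) Let $\mu>0$. Then $\operatorname{err}(\hat G_1)\le d\eta/\mu$. If the columns of $G$ are $s$-sparse, then $\operatorname{err}(\hat G_2)\le4s\sqrt v\,\lambda/\mu$.*

*(c) Let $v=1$ and $\mu_2\ne0$. Then $\operatorname{err}(\hat\gamma_3)\le\sqrt2\,d\eta/|\mu_2|$.*

**Theorem 1 contains the result of [NK].** Cauchy–Schwarz gives $\mathcal E\le\sqrt M\,E[(\hat m-m)^4\mid\hat m]^{1/2}$. By (2) and Markov's inequality, $\mathcal E\le\sqrt M e_\delta/\delta$ with probability at least $1-2\delta$. So the whole table holds with probability at least $1-3\delta$. Neither $N_\delta$ nor the Lipschitz assumption is needed.

Now suppose $e_\delta\asymp n^{-4/5}$, or merely $\mathcal E=O_P(\sqrt{\log d/n})$. Taking $\lambda=C_\delta\sqrt{\log d/n}$ in (a)–(c) gives all the parametric rates in the six theorems. In particular,
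$$\operatorname{dist}(\hat\gamma_2,\gamma)=O_P\Big(\frac{s\log d}{\mu_1^2n}\Big),\qquad \operatorname{err}(\hat G_2)=O_P\Big(\frac s\mu\sqrt{\frac{v\log d}n}\Big).$$
As in [NK], the tuning constants depend on the confidence level.

**Where the simplification comes from.** The new step is inequality (5) below. It keeps the squared residual intact and bounds the truncation bias, the plug-in bias and the variance together. This replaces part 1 and removes part 2. It also shows that the pilot matters only through $\mathcal E$, so crude estimates replace part 4 (Section 3). For part 3 we use direct arguments and no perturbation theorem.

The side results of [NK] for orthogonal mean and variance indices concern different estimators and are not treated here.

## 2. Proof of Theorem 1

### The entrywise bound

Let $\bar Z$ be the mean of $n$ independent copies of a variable $Z$ with $|Z|\le B$. Since $e^z\le1+z+z^2$ on $[-1,1]$,
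$$Ee^{\pm Z/B}\le\exp(\pm EZ/B+EZ^2/B^2).$$
By Markov's inequality, $|\bar Z-EZ|\le EZ^2/B+B\theta/n$ with probability at least $1-2e^{-\theta}$. This is the standard Chernoff argument; compare [C]. On the same event, every integrable $V$ satisfies
$$|\bar Z-EV|\le E\big[\,|Z-V|+Z^2/B\,\big]+B\theta/n. \tag{4}$$

Condition on $\hat m$ and fix a score entry $W$. Put $D=\Psi(\hat m)-m$ and take
$$Z=(\Psi(y)-\Psi(\hat m))^2\Psi(W),\qquad V=(\xi^2-2\xi D)W,\qquad B=4\tau^3 .$$
Since $DW$ is a function of $x$ and $E[\xi\mid x]=0$, we have $EV=E\xi^2W$. This cancellation is Neyman orthogonality [CCD+], which [NK] use for the untruncated residual.

Let $R=\max(|y|,2|m|,|W|)$, so that $|\xi|\le2R$ and $ER^6\le CM$. We claim that, pointwise,
$$\boxed{\,|Z-V|+Z^2/B\ \le\ 32R^6/\tau^3+9\Delta^2\min(|W|,\tau).\,} \tag{5}$$

*Case $R>\tau$.* Both $|Z|$ and $Z^2/B$ are at most $4R^3$. Also $|D|\le2R$, so $|V|\le12R^3$. The left side is therefore at most $20R^3\le20R^6/\tau^3$.

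*Case $R\le\tau$.* Here $|D|\le\Delta$. Indeed $|D|\le2\tau$, and either $D=\hat m-m$, or $|\hat m|>\tau$ and $|D|=|m|\le\tau/2\le|\hat m-m|$. Neither $y$ nor $W$ is truncated, so
$$Z=(\xi-D)^2W=V+D^2W.$$
Since $D^2|W|\le B$,
$$Z^2\le8(\xi^4+D^4)W^2\le128R^6+8BD^2|W|.$$
These two displays give (5).

Insert (5) into (4) with $\theta=4L$. This yields
$$|\bar Z-E\xi^2W|\le CM/\tau^3+9\mathcal E+16\tau^3L/n\le\eta.$$
There are at most $2d^2$ entries, and $4d^2e^{-4L}\le\delta$. A union bound proves (3). The rest of the proof is deterministic.

### Part (a)

Because $\lambda\ge\eta$, soft thresholding returns zero off the support of $\gamma$ and errs by at most $2\lambda$ in each coordinate on it, as in [D]. This gives both norm bounds.

Let $\alpha$ be the angle between $z$ and $\gamma$. The distance from $2\mu_1\gamma$ to the line through $z$ is $2|\mu_1|\sin\alpha$. Hence
$$\operatorname{dist}(z,\gamma)\le\sin^2\alpha\le\|z-2\mu_1\gamma\|_2^2/(4\mu_1^2).$$
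The resulting bound also holds at $z=0$, and gives the other two claims.

### Part (b)

This is the argument of [VCLR], shortened by the factorization (1). Let $P=GG^\top$. For $X\in\mathcal F$ we have $I-G^\top XG\succeq0$ and $\|X\|_F^2\le v$. Therefore
$$\langle U,P-X\rangle=2\langle\Lambda,I-G^\top XG\rangle\ge2\mu(v-\langle P,X\rangle)\ge\mu\|X-P\|_F^2. \tag{6}$$

For $X=\hat G_1\hat G_1^\top$, optimality bounds the left side by $\langle\hat U-U,X-P\rangle\le d\eta\|X-P\|_F$. So $\|\hat G_1\hat G_1^\top-P\|_F\le d\eta/\mu$.

For $X=\hat X$, optimality and $\lambda\ge\eta$ bound it by
$$\lambda\big(\|\hat X-P\|_1+\|P\|_1-\|\hat X\|_1\big)\le2\lambda\sum_{P_{jk}\ne0}|\hat X_{jk}-P_{jk}|\le2\lambda s\sqrt v\,\|\hat X-P\|_F,$$
because $P$ has at most $s^2v$ nonzero entries. The matrix $\hat G_2\hat G_2^\top$ is a nearest rank-$v$ projection to $\hat X$, so
$$\|\hat G_2\hat G_2^\top-P\|_F\le2\|\hat X-P\|_F\le4s\sqrt v\,\lambda/\mu.$$

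Finally, if $\sigma_j\in[0,1]$ are the singular values of $G^\top\hat G$, then
$$\operatorname{err}(\hat G)^2=2\sum_j(1-\sigma_j)\le2\sum_j(1-\sigma_j^2)=\|\hat G\hat G^\top-P\|_F^2.$$

### Part (c)

Negating $U$ and $\hat U$ does not change $\hat\gamma_3$, so assume $\mu_2>0$. If $d\eta\ge\mu_2$, the claim follows from $\operatorname{err}\le\sqrt2$. Otherwise $\gamma^\top\hat U\gamma>\mu_2$, while $z^\top\hat Uz>-\mu_2$ for every unit $z$. Thus $\hat\gamma_3$ is a top eigenvector of $\hat U$, and (b) applies. ∎

## 3. Explicit pilots

The six theorems of [NK] take the accuracy of the pilot as a hypothesis, and they are now proved. So that the parametric rates do not rest on the appendix of [NK], we also bound $\mathcal E$ directly. We bypass their intermediate estimate $e_\delta\asymp n^{-4/5}$ and do not claim it. Either of the two pilots below suffices: a histogram gives the shortest argument, and the second pilot is the one used in [NK].

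From now on $\delta$ is fixed, and constants may depend on $\delta$, $M$ and the bounds in the hypotheses. In particular $\tau\le Cn^{1/6}$.

### The mean index

Let $\beta$ be $s$-sparse. We need an estimate from a first sample satisfying
$$\|\hat\beta-\beta\|_2^2\le CsL/n,\qquad\|\hat\beta\|_1\le C\sqrt s. \tag{7}$$
In the ranges of $s$ considered below, (7) follows from the rates for $\hat\beta$ assumed in the mean-estimation theorem of [NK].

It also follows from (4) for the estimator of [YBL], provided $c=Ef'(\beta^\top x)$ is bounded away from zero. Orient $\beta$ so that $c>0$. Take $V=yS_j$, which has mean $c\beta_j$. Let $Z$ be the same product with both factors truncated at $\sqrt B$, where $B=\sqrt{n/L}$. Then
$$|Z-V|+Z^2/B\le\max(|y|,|S_j|)^4/B,$$
so all coordinate errors are at most $C\sqrt{L/n}$ with probability at least $1-\delta$. Soft thresholding as in (a) and normalizing gives (7).

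### The link

Condition on a $\hat\beta$ satisfying (7). Let $T=\hat\beta^\top x$ have density $q$, and let $r(t)=E[g^4\mid T=t]$. We fit $\hat f$ to a second sample $(T_i,y_i)_{i\le n}$ and set $\hat m=\hat f(T)$.

The *histogram* averages the $y_i$ over bins of length $h$, and is zero on empty bins.

The *local linear estimator* of [F, NK] is defined as follows. Put $u_i=(T_i-t)/h$, $K_i=K(u_i)$ with $K$ the Gaussian kernel, and $\rho=(nh)^{-2}$. Then
$$\hat f(t)=\frac{\sum_iw_iy_i}{\sum_iw_i+\rho},\qquad w_i=\sum_jK_iK_ju_j(u_j-u_i).$$

**Theorem 2.** *Let $f$ be Lipschitz and $r$ bounded. In either case below, $\mathcal E=O_P(\sqrt{L/n})$, and hence all the parametric rates hold.*

*(A) $\hat f$ is the histogram with $h=n^{-1/4}$, $f$ is bounded, and $s^2\log d\le n$.*

*(B) $\hat f$ is local linear with $h\asymp n^{-1/5}$, $f''$ is bounded, and $\int_{q>0}(f^4+r)/q\le C$. Moreover $s^2\log d\le n^{3/5}$, and either $s\le n^{1/16}$ or $x$ has independent coordinates.*

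The conditions on $f$, $r$ and $q$ follow from the assumption in Appendix A of [NK]. There $f'$, $f''$ and $r$ are bounded, $q$ is bounded, positive and continuous, and $f^4/q^8$ and $r/q$ are integrable in the tails. As there, the constants are uniform in $\hat\beta$.

Their proof for $h\asymp n^{-1/5}$ treats $sL$ as a constant, so (B) contains that regime. They also remark that a larger bandwidth gives $e_\delta=(sL/n)^{4/5}$, which is $O(\sqrt{L/n})$ when $s\lesssim(n/L)^{3/8}$. We do not analyse that bandwidth, but (A) covers a larger range of $s$.

Both proofs use the quantities $b=m(x)-f(T)$ and $\omega=(nh)^{-6/7}$. The sixth-moment assumption gives
$$\|b\|_{L^6}^2\le CsL/n,\qquad P\big(|T|>(nh)^{1/7}\big)\le C\omega. \tag{8}$$

### Proof of (A)

This is the usual partitioning argument [GKKW, Ch. 4]. Let a bin $A$ have probability $p_A$, sample count $N_A$, fitted value $\hat f_A$ and mean $\bar y_A=E[y\mid T\in A]$. Since $E[y^4\mid T]\le C$, we have $E[(\hat f_A-\bar y_A)^4\mid N_A]\le C(N_A+1)^{-2}$, also when $N_A=0$. Hence
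$$\sum_Ap_AE|\hat f_A-\bar y_A|^{12/5}\le C\sum_Ap_AE\frac1{N_A+1}\le C\sum_A\min(p_A,1/n)\le C\omega .$$
The last step counts the bins meeting $\{|t|\le(nh)^{1/7}\}$ and uses (8) for the others.

For $T\in A$ we also have $|\bar y_A-m|\le Ch+|b|+E[\,|b|\mid T\in A]$. By the inequalities of Hölder, Jensen and Markov,
$$\mathcal E\le M^{1/6}\|\Delta\|_{L^{12/5}}^2=O_P\big(\omega^{5/6}+h^2+sL/n\big).$$
Here $\omega^{5/6}=n^{-15/28}$ and $h^2=n^{-1/2}$, so each term is $O(\sqrt{L/n})$. ∎

### Proof of (B)

Let $\ell=\log n$, and write $\lessapprox$ for an inequality up to a factor $C\ell^C$. We have $\mathcal E\le\tau E[\Delta^2\mid\hat m]$ and
$$E\Delta^2\le2Eb^2+2\int\phi q,\qquad \phi(t):=E\min(|\hat f(t)-f(t)|,2\tau)^2.$$
So it suffices to bound $\int\phi q$.

Put $I_t=[t-h\ell,t+h\ell]$ and $a=a(t)=nhq(t)$. By (8) and Fubini's theorem, for any random variable $Y\ge0$,
$$\int q\min(1,1/a)\le C\omega,\qquad\int E[Y;\,T\in I_t]\,dt=2h\ell\,EY. \tag{9}$$
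Symmetrizing in $i$ and $j$ gives
$$\sum_iw_iu_i=0,\qquad\sum_iw_i=\sum_{i<j}K_iK_j(u_i-u_j)^2. \tag{10}$$

We may set $K_i=0$ whenever $T_i\notin I_t$. This preserves (10). Since $|w_i|\le Cn$ and the denominator is at least $\rho$, it changes $\hat f(t)$ by at most $n^Ce^{-\ell^2/2}\sum_i|y_i|$. The $L^2$ norm of this change is smaller than every power of $1/n$.

Call $t$ *regular* if $q(t)/2\le q\le2q(t)$ on $I_t$. We split $\{q>0\}$ into three sets.

**Irregular points.** Stein's identity for test functions of $T$ shows that $q$ is absolutely continuous, with
$$q'=-\sigma q,\qquad \sigma(T)=E[\hat\beta^\top S\mid T]/\|\hat\beta\|_2^2.$$
Let $J=E\sigma(T)^6$. By (7), $\|\hat\beta\|_2\to1$ and $J\le Cs^3$. If $x$ has independent coordinates, the $S_j$ are independent and centred, and expanding the sixth power gives $J\le C$. In both cases $J\le Cn^{3/16}$.

For irregular $t$, let $I\subset I_t$ join $t$ to the nearest point where $q$ has doubled or halved. On $I$ we have $q\ge q(t)/2$, so Hölder's inequality gives
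$$(\log2)^6\le\Big(\int_I|\sigma|\Big)^6\le\frac{2(h\ell)^5}{q(t)}E[\sigma(T)^6;\,T\in I_t].$$
Multiply by $q(t)$ and integrate using (9). The irregular points have probability $\lessapprox h^6J$, so they contribute $\lessapprox\tau^2h^6J$.

**Regular points with $a\ge\ell^2$.** On $[-\ell,\ell]$, the density of $u_i$ lies between $a/(2n)$ and $2a/n$. By the binomial Chernoff bounds, outside an event of negligible probability $3e^{-\ell^2/16}$, each of $[-2,-1]$ and $[1,2]$ contains at least $a/4$ of the $u_i$, and $[-\ell,\ell]$ contains at most $8a\ell$.

Then (10) gives $\sum w_i\ge a^2/C$. The weights $\pi_i=w_i/(\sum_jw_j+\rho)$ therefore satisfy
$$|\pi_i|\lessapprox\mathbf 1\{T_i\in I_t\}/a,\qquad\sum|\pi_i|\lessapprox1,\qquad\sum\pi_iu_i=0,\qquad\Big|1-\sum\pi_i\Big|\le C\rho.$$
Since $y_i=f(T_i)+b_i+\xi_i$, Taylor's formula gives
$$|\hat f(t)-f(t)|\lessapprox\Big|\sum\pi_i\xi_i\Big|+\sum|\pi_ib_i|+h^2+\rho|f(t)|.$$
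Given the $T_i$, the $\xi_i$ are independent and centred with bounded variances. Using this for the first sum and Cauchy–Schwarz for the second,
$$\phi q\lessapprox q\,(1/a+h^4+\rho^2f^2)+h^{-1}E[b^2;\,T\in I_t].$$
By (9), these points contribute $\lessapprox\omega+Eb^2$.

**Regular points with $a<\ell^2$.** Local linear regression is unstable in such sparse regions [SG]. Because the error is capped, a first moment is enough:
$$\phi(t)\le2\tau\big(E|\hat f(t)|+|f(t)|\big).$$
By (10), the denominator of $\hat f(t)$ is at least $K_iK_j((u_i-u_j)^2+\rho)$ for every pair $i\ne j$. Hence
$$|\hat f(t)|\le\ell\sum_{i\ne j:\ T_i,T_j\in I_t}|y_i|\,\frac{|u_i-u_j|}{(u_i-u_j)^2+\rho}.$$
Integrate out $u_j$. Its density on $[-\ell,\ell]$ is at most $2\ell^2/n$, and $\int_{-2\ell}^{2\ell}|z|/(z^2+\rho)\,dz\le C\ell$. Together with $q(t)\le\ell^2/(nh)$, this gives
$$q(t)E|\hat f(t)|\lessapprox h^{-1}E[\,|y|;\,T\in I_t].$$

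These windows $I_t$ lie in $\Gamma=\{a\le2\ell^2\}$, and $P(T\in\Gamma)\lessapprox\omega$ by (9). Let $Y=|f(T)|+|g|$. The integral hypothesis says that $\|Y/\sqrt{q(T)}\|_{L^4}\le C$. By (9) and Hölder's inequality, the contribution of these points is
$$\lessapprox\tau E[\,Y+|b|;\,T\in\Gamma]\lessapprox\tau\big((nh)^{-1/2}\omega^{3/4}+\|b\|_{L^6}\,\omega^{5/6}\big)\le C\big(\omega+\|b\|_{L^6}^2\big).$$
The last step uses $(nh)^{-1/2}=\omega^{7/12}$ and $\tau\le C\omega^{-1/3}$.

**Conclusion.** Adding the three contributions, and using (8) and $\omega\asymp n^{-24/35}$,
$$E\mathcal E\lessapprox\tau\big(\omega+sL/n+\tau^2h^6J\big)\le C\big(n^{-109/210}+n^{-1/30}\sqrt{L/n}+n^{-41/80}\big).$$
Each term is smaller than $\sqrt{L/n}$ by a power of $n$, which absorbs the logarithms. Markov's inequality completes the proof. ∎
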